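\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\FF}{\mathbb F}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\begin{document}

\title[Lattices with unsolvable conjugacy problem]{CAT(0) lattices with unsolvable conjugacy problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{conjugacy problem, CAT(0) lattices, Kac-Moody groups, twin trees}
\subjclass[2020]{20F10, 20E42, 22E40, 20F67}

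\begin{abstract}
The conjugacy problem is solvable in uniform CAT(0) lattices and in arithmetic groups. We show that it is not solvable in CAT(0) lattices in general. We construct a finitely presented lattice on the product of a Kac-Moody building and a tree whose word problem is solvable and whose conjugacy problem is not. We also construct a finitely generated simple lattice on the product of two trivalent trees with the same two algorithmic properties. The second group has finite index in a twin tree lattice. For such lattices we prove that unsolvability can only come from torsion: conjugate elements of infinite order always have a conjugator of at most exponential length.
\end{abstract}

\maketitle

\section*{Introduction}

\subsection{} The subject of this paper is Dehn's conjugacy problem for lattices acting on spaces of non-positive curvature.

Let $Y$ be a proper CAT(0) space whose isometry group acts cocompactly. Following Caprace and Monod \cite{CM}, a lattice in the isometry group of $Y$ is called a {\it CAT(0) lattice}. There are two classical families.

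The first consists of the uniform lattices. Their conjugacy problem is solvable \cite[III.$\Gamma$.1]{BH}. Indeed, displacement functions are convex, so two short conjugate elements are joined by a chain of short elements, each conjugate to the next by a generator.

The second consists of the arithmetic lattices in semisimple Lie groups. They need not be uniform, but Grunewald and Segal \cite{GS} solved their conjugacy problem by means of reduction theory. We refer to \cite{BRS} for a recent survey, including quantitative results for both families.

\subsection{} It is natural to ask whether these two theorems have a common generalization. Is the conjugacy problem solvable in every finitely presented CAT(0) lattice, or in every finitely generated CAT(0) lattice with solvable word problem?

Some hypothesis of this kind is needed. Tits \cite{Ti13} found uncountably many trivalent Moufang twin trees (see \cite{Bi1} and \cite{Bi2}), and those with non-computable commutation relations give finitely generated lattices with unsolvable word problem. Finite covolume is needed as well, since a product of two hyperbolic groups may act geometrically on a CAT(0) space and contain a finitely presented subgroup with unsolvable conjugacy problem \cite{BBMS}. To our knowledge, neither form of the question has been answered.

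\subsection{} We show that the answer to both is negative. Our results are the following.

(1) There is a finitely presented lattice on the product of an irreducible building and a tree, both locally finite, with solvable word problem and unsolvable conjugacy problem (Theorem \ref{main}).

(2) There is a finitely generated simple lattice on the product of two trivalent trees with solvable word problem, in which conjugacy of involutions is undecidable (Theorem \ref{simple}).

(3) In any twin tree lattice, two conjugate elements of infinite order have a conjugator of at most exponential length (Theorem \ref{infinite}).

The groups in (2) should be compared with the simple lattices on products of two trees constructed by Burger and Mozes \cite{BM}, which are uniform and hence have solvable conjugacy problem. Non-uniform simple lattices on such products were first obtained by Caprace and R\'emy \cite{CR16}. By a theorem of Gandini \cite{Ga} they are never finitely presented, so one cannot replace the building in (1) by a tree.

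\subsection{} Let us explain the proof of (1). A Borel subgroup $B$ of a Kac-Moody group over a large finite field is a lattice on a building, and it is commensurated by the Weyl group. We glue copies of $B$ along subgroups of finite index, in the manner of \cite{LM} and \cite{Hu}, following the flow chart of a two-counter machine. The contents of the counters are recorded by a $B$-conjugacy class.

The difficulty is that a $B$-conjugacy class may split into several classes of an edge group, and these may be sent to unrelated classes at the other end of the edge. The counters would then change in an uncontrolled way. We prevent this by giving all our elements the same semisimple part $s$, chosen to be regular in two affine Levi subgroups. The element $s$ fixes exactly one chamber in each Schubert cell of these subgroups, and this forces the class not to split. On the other hand, $s$ centralizes infinitely many root groups outside the Levi subgroups. These are permuted by the affine Weyl groups, and they store the counters.

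For (2) and (3), we use the codistance as a height function on the product of the two trees. The region of positive height is a disjoint union of horoballs, and conjugacy is controlled by the stabilizer of one horoball. In the examples, this leads to a system of linear recurrences over $\FF_2$ which has a finitely supported solution if and only if a given computation halts.

\subsection{} In both examples the undecidable instances have finite order, and neither group is itself a Kac-Moody group. We do not decide whether torsion-free CAT(0) lattices, or Kac-Moody groups over finite fields, always have solvable conjugacy problem.

\section{Root group data}

\subsection{}\label{rgd} Our reference for this section is \cite[Chapter 8]{AB}. Let $(W,S)$ be an infinite irreducible Coxeter system with $S$ finite, and let $\Phi$ be its set of roots, viewed as half-spaces of $W$. Let $(\Lambda,(U_\alpha)_{\alpha\in\Phi},T)$ be an RGD system of type $(W,S)$ in which $T$ and all the $U_\alpha$ are finite.

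Let $U_\pm$ be the subgroup generated by the positive (resp.\ negative) root groups, and $B_\pm=TU_\pm$. Then $X_\pm=\Lambda/B_\pm$ is the set of chambers of a locally finite building. We write $w_\pm=wB_\pm$ for $w\in W$. We shall use the following facts.

(a) We have $\Lambda=\sqcup_{w\in W}B_+wB_+$. Each chamber of the cell $B_+wB_+/B_+$ can be written uniquely as $\bigl(\prod y_\alpha\bigr)w_+$ with $y_\alpha\in U_\alpha$. Here $\alpha$ runs, in a suitable fixed order, over the positive roots with $w^{-1}\alpha<0$.

(b) Each $\Lambda$-orbit in $X_+\times X_-$ contains a pair $(v_+,w_-)$, which is unique up to the diagonal action of $W$. The stabilizer of $(v_+,w_-)$ is the finite group $T\prod U_\alpha$, where $\alpha$ runs over the roots that contain $v$ but not $w$. If these roots are ordered along a minimal gallery, then the factors are unique.

(c) The kernel of the action of $\Lambda$ on $X_+$, or on $X_-$, consists of the elements of $T$ that centralize all the root groups.

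(d) Suppose that this kernel is trivial and that $|U_\alpha|\ge |S|$ for all $\alpha$. Then $\Lambda$ is a finitely generated lattice in $\Aut(X_+)\times\Aut(X_-)$, and $B_+$ is a lattice in $\Aut(X_-)$. See \cite{Re} and \cite{CR09}, and also \cite{CG}.

The Davis realization of a locally finite building is a proper CAT(0) space \cite[Chapter 12]{AB}. All the buildings and trees below have cocompact automorphism groups, so the lattices we construct are CAT(0) lattices.

\subsection{}\label{km} Let $\Lambda$ be the split minimal Kac-Moody group of adjoint type over $\FF_p$ attached to a connected simply laced Dynkin diagram of infinite type \cite{Ti87}. It has an RGD system in which $\Phi$ is the set of real roots, $U_\alpha=\{x_\alpha(c);\ c\in\FF_p\}$ and $T=\Hom(\ZZ\Phi,\FF_p^\times)$. For $t\in T$ we have $tx_\alpha(c)t^{-1}=x_\alpha(\alpha(t)c)$. By (c), $\Lambda$ acts faithfully on $X_+$ and on $X_-$.

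If $\alpha$ and $\beta$ are distinct simple roots which are not joined in the diagram, then $U_{\pm\alpha}$ commutes with $U_{\pm\beta}$. If $\alpha$ is a simple root, then $U_+$ is the semidirect product of $U_\alpha$ with a normal subgroup containing all the other positive root groups.

We need the following theorem of Abramenko \cite{Ab} and Devillers and M\"uhlherr \cite{DM}.

\begin{thm}\label{fp}
Assume that any three vertices of the Dynkin diagram span a subdiagram of finite type. If $p$ is sufficiently large, then $B_+$ is finitely presented.
\end{thm}

\begin{rmk}
The group $B_+$ is residually finite, since it acts faithfully on the locally finite building $X_+$ and fixes a chamber. A finitely presented residually finite group has solvable word problem, so this holds for $B_+$ in the situation of Theorem \ref{fp}.
\end{rmk}

\section{Graphs of lattices}

\subsection{}\label{graph} Let $G$ be a locally compact group and $B$ be a lattice in $G$. Consider a finite connected oriented graph. Suppose that each edge $e$ is labelled by a pair $(A_e,g_e)$, where $g_e\in G$, and both $A_e$ and $g_eA_eg_e^{-1}$ are subgroups of finite index in $B$.

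These data define a graph of groups $\cG$. Every vertex group is a copy of $B$. The group of an edge $e$ is $A_e$. It is mapped to the initial vertex by the inclusion and to the terminal vertex by $a\mapsto g_eag_e^{-1}$. Let $\Gamma$ be the fundamental group of $\cG$ and $\cT$ its Bass-Serre tree \cite{Se}, which is locally finite. For a vertex $v$ and $b\in B$, we denote by $(v,b)\in\Gamma$ the copy of $b$ in the group of $v$.

The first assertion below is a case of the construction of Hughes \cite{Hu}; see also \cite{LM}.

\begin{prop}\label{lattice}
The group $\Gamma$ embeds as a lattice in $G\times\Aut(\cT)$. If $B$ is finitely presented with solvable word problem, then so is $\Gamma$.
\end{prop}

Proof. Regard $\Gamma$ as the group of loops at a base vertex in the path group of $\cG$. Sending each vertex group identically to $B$ and the letter of each edge $e$ to $g_e$, we obtain a homomorphism $\Gamma\to G$. It maps every vertex stabilizer of $\cT$ isomorphically onto a conjugate of $B$.

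Let $K\subset\Aut(\cT)$ be the stabilizer of a vertex. It is compact and open. The preimage in $\Gamma$ of $G\times K$ is a vertex stabilizer, and it embeds as a lattice in $G\times K$. Hence $\Gamma\to G\times\Aut(\cT)$ is injective with discrete image. Since $\Gamma\backslash\cT$ is finite, $G\times K$ has finitely many orbits on $\Gamma\backslash(G\times\Aut(\cT))$. Each has finite Haar measure, by the same observation applied to a conjugate of $K$. Thus $\Gamma$ is a lattice.

If $B$ is finitely presented, then the edge groups are finitely generated and so $\Gamma$ is finitely presented. Membership in a subgroup of finite index of $B$ is decidable, and an isomorphism between two such subgroups is computable. So the normal form theorem for graphs of groups reduces the word problem of $\Gamma$ to that of $B$. \qed

\

We also recall the standard description of conjugacy between elements of the vertex groups.

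\begin{lem}\label{moves}
The elements $(v,b)$ and $(v',b')$ are conjugate in $\Gamma$ if and only if they are related by a finite sequence of the following moves and their inverses:

(1) replace $(v_1,a)$ by $(v_1,hah^{-1})$, where $h\in B$;

(2) replace $(v_1,a)$ by $(v_2,g_eag_e^{-1})$, where $e$ is an edge from $v_1$ to $v_2$ and $a\in A_e$.
\end{lem}

Proof. Both moves are conjugations in $\Gamma$. Conversely, suppose that $(v,b)=\gamma(v',b')\gamma^{-1}$. Let $\tilde v,\tilde v'\in\cT$ be the standard lifts of $v,v'$. Then $(v,b)$ fixes $\tilde v$ and $\gamma\tilde v'$, and hence every edge of the segment between them. A move (1) brings the first edge of the segment into standard position, and a move (2) or its inverse crosses it. Now use induction on the length of the segment. \qed

\section{Counters in a Borel subgroup}

\subsection{}\label{data} Consider the following simply laced diagram with twelve vertices. It contains two disjoint cycles $J_1,J_2$ of length four, and four further vertices $\alpha_0,\alpha_1,\alpha_2,\beta$. For $i=1,2$, the vertex $\alpha_i$ is joined to one vertex of $J_i$. The vertex $\beta$ is joined to $\alpha_0$, $\alpha_1$ and $\alpha_2$. There are no other edges. We identify the vertices with the simple roots.

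The diagram is connected and has no triangle, so it satisfies the hypothesis of Theorem \ref{fp}. Fix a prime $p>12$ with $p\equiv1 \pmod 4$ for which that theorem applies. Let $\Lambda$ be the corresponding group of \S\ref{km}, and set $B=B_+$.

Let $\zeta\in\FF_p^\times$ be of order $4$. Define $s\in T$ by
$$\alpha(s)=\zeta \ \text{ for }\alpha\in J_1\cup J_2,\qquad \alpha_0(s)=\alpha_1(s)=\alpha_2(s)=\beta(s)=1.$$
Let $W_i\subset W$ be the parabolic subgroup of type $J_i$. It is an affine Weyl group of type $\tilde A_3$.

\begin{lem}\label{unique}
If $w\in W_i$, then $w_+$ is the only chamber of $BwB/B$ fixed by $s$.
\end{lem}

Proof. A real root $\alpha$ supported on $J_i$ has the form $\bar\alpha+m\delta$, where $\bar\alpha$ is a root of $A_3$ and $\delta$ is the sum of the four simple roots in $J_i$. Its height is therefore not divisible by $4$, and $\alpha(s)\ne1$. All the roots that occur in \S\ref{rgd} (a) for $w$ are of this kind. The element $s$ fixes $w_+$ and multiplies the coordinate of $y_\alpha$ by $\alpha(s)$. So a fixed chamber has $y_\alpha=1$ for all $\alpha$. \qed

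\subsection{} Since $T$ is finite, we may choose $w_i\in W_i$ of infinite order acting trivially on $T$. Let $n_i$ be a representative of $w_i$ in the subgroup generated by the $U_{\pm\alpha}$ with $\alpha\in J_i$. Put $x_j=x_{\alpha_j}(1)$ for $j=0,1,2$.

The elements $s,x_0,x_1,x_2$ commute with one another. The element $n_1$ commutes with $s,x_0,x_2$ and $n_2$, and the element $n_2$ commutes with $s,x_0$ and $x_1$. For $z=(z_1,z_2)\in\ZZ^2$, set
$$u_z=s\,x_0\,(n_1^{z_1}x_1n_1^{-z_1})\,(n_2^{z_2}x_2n_2^{-z_2}).$$
Let $e_1,e_2$ be the standard basis of $\ZZ^2$. As $p\equiv 1\pmod 4$, we have
\begin{equation}\label{shift}
n_iu_zn_i^{-1}=u_{z+e_i},\qquad u_z^{\,p}=s.
\end{equation}

The element $n_i^{k}x_in_i^{-k}$ lies in the root group of $w_i^k\alpha_i$. This root is the sum of $\alpha_i$ and a combination of the roots in $J_i$, so it is positive. Hence $u_z$ belongs to $H=\la s\ra U_+$, which is a normal subgroup of finite index in $B$.

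The root $\alpha_i$ is antidominant for $J_i$. Its stabilizer in $W_i$ is therefore generated by the three simple reflections that fix it \cite[Proposition 3.12]{Ka}, and is finite. Thus
\begin{equation}\label{free}
w_i^k\alpha_i\ne\alpha_i\quad\text{ for } k\neq0.
\end{equation}

The next result shows that the class of $u_z$ does not split when a counter is changed.

\begin{prop}\label{add}
Let $g=n_i^{\pm1}$, $z\in\ZZ^2$ and $h\in B$. If $hu_zh^{-1}\in B\cap g^{-1}Bg$, then $g(hu_zh^{-1})g^{-1}$ is conjugate in $B$ to $u_{z\pm e_i}$.
\end{prop}

Proof. Taking $p$-th powers, we get $hsh^{-1}\in g^{-1}Bg$. So $s$ fixes the chamber $h^{-1}g^{-1}B$, which lies in the cell $Bg^{-1}B/B$. By Lemma \ref{unique}, $h^{-1}g^{-1}B=g^{-1}B$. Hence $h'=ghg^{-1}$ lies in $B$. By \eqref{shift}, $g(hu_zh^{-1})g^{-1}=h'u_{z\pm e_i}h'^{-1}$. \qed

\subsection{} Now we explain how to test whether a counter is zero. For $j=0,1,2$, let $\chi_j:U_+\to\FF_p$ be the homomorphism which sends $x_{\alpha_j}(c)$ to $c$ and kills the other positive root groups. Since $\alpha_j(s)=1$, it extends to a homomorphism $\chi_j:H\to\FF_p$ with $\chi_j(s)=0$. For $i=1,2$, set
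$$Z_i=\{h\in H;\ \chi_i(h)=\chi_0(h)\},\qquad N_i=\{h\in H;\ \chi_i(h)=0\}.$$
These are subgroups of finite index in $B$.

\begin{prop}\label{test}
Let $z\in\ZZ^2$ and $i\in\{1,2\}$.

(1) If $z_i=0$, then $u_z\in Z_i$ and no $B$-conjugate of $u_z$ lies in $N_i$.

(2) If $z_i\ne0$, then $u_z\in N_i$ and no $B$-conjugate of $u_z$ lies in $Z_i$.

In particular, $u_z$ is conjugate to $u_0$ in $B$ only if $z=0$.
\end{prop}

Proof. We have $\chi_0(u_z)=1$. By \eqref{free}, $\chi_i(u_z)$ is $1$ if $z_i=0$ and is $0$ otherwise. Conjugation by $U_+$ preserves each $\chi_j$, and conjugation by $t\in T$ multiplies it by $\alpha_j(t)$. So the vanishing of $\chi_j$ is invariant under conjugation by $B$, and all the assertions follow. \qed

\section{A finitely presented lattice}

The main result of this paper is the following.

\begin{thm}\label{main}
Let $X$ be the negative building of the group $\Lambda$ of \S\ref{data}. There exist a locally finite tree $\cT$ and a lattice $\Gamma$ in $\Aut(X)\times\Aut(\cT)$, acting cocompactly on $\cT$, such that

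(1) $\Gamma$ is finitely presented and has solvable word problem;

(2) $\Gamma$ contains an element $\gamma$ of finite order for which no algorithm decides whether a given element of $\Gamma$ is conjugate to $\gamma$.
\end{thm}

\begin{rmk}
Graphs of groups are a classical source of unsolvable conjugacy problems, see \cite{Mil} and \cite{BMV}. Counter machines were used for the word problem by Kharlampovich \cite{Kh}. The additional constraint here is that every edge map has to be induced by an automorphism of $X$.
\end{rmk}

\subsection{}\label{machine} A {\it two-counter machine} has a finite set of states, including an initial state $v_0$ and a final state $v_\infty$. A {\it configuration} is a pair $[v,z]$, where $v$ is a state and $z\in\ZZ^2$. Each state $v\ne v_\infty$ carries one instruction, which determines the successor of $[v,z]$. There are two kinds of instruction.

(i) The successor is $[v',z\pm e_i]$.

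(ii) The successor is $[v',z]$ if $z_i=0$, and is $[v'',z]$ if $z_i\ne0$.

Here $v',v''$, the index $i$ and the sign depend only on $v$. We say that a configuration is {\it accepted} if the computation starting from it reaches $[v_\infty,0]$. By Minsky's theorem \cite[Chapter 14]{Min}, there is a machine for which
$$\{a\in\NN;\ [v_0,(a,0)]\text{ is accepted}\}$$
is not recursive. (One lets the machine clear its counters before it stops.) We fix such a machine. It is deterministic and $[v_\infty,0]$ has no successor. Hence

(a) a configuration and its successor are either both accepted or both not accepted.

\subsection{} Now we prove Theorem \ref{main}. We build a labelled graph as in \S\ref{graph} whose vertices are the states. An instruction (i) gives an edge from $v$ to $v'$ with label
$$(B\cap g^{-1}Bg,\ g),\qquad g=n_i^{\pm1}.$$
The groups $B\cap g^{-1}Bg$ and $B\cap gBg^{-1}$ have finite index in $B$, as $X_+$ is locally finite. An instruction (ii) gives an edge from $v$ to $v'$ with label $(Z_i,1)$ and an edge from $v$ to $v''$ with label $(N_i,1)$. We keep only the connected component that contains $v_0$ and $v_\infty$.

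By \S\ref{rgd} (d), $B$ is a lattice in $G=\Aut(X)$. Let $\Gamma$ and $\cT$ be as in \S\ref{graph}. By Theorem \ref{fp}, the remark after it and Proposition \ref{lattice}, $\Gamma$ is a lattice that satisfies (1).

Let $\gamma=(v_\infty,u_0)$. This element has order $4p$. We prove that

(b) $(v,u_z)$ is conjugate to $\gamma$ if and only if $[v,z]$ is accepted.

If $[v',z']$ is the successor of $[v,z]$, then by \eqref{shift} and Proposition \ref{test}, a move (2) of Lemma \ref{moves} takes $(v,u_z)$ to $(v',u_{z'})$. This gives the ``if'' part.

For the converse, suppose that $[v,z]$ is not accepted. Let $\mathcal R$ be the set of pairs $(v_1,a)$ such that $a$ is conjugate in $B$ to $u_y$ for some $y\in\ZZ^2$ with $[v_1,y]$ not accepted. It contains $(v,u_z)$ and is stable under move (1). Let $(v_1,a)\in\mathcal R$, with $y$ as above, and apply move (2) or its inverse along an edge $e$, arriving at a vertex $v_2$.

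Suppose that $e$ comes from an instruction (i). By Proposition \ref{add}, applied to $g_e$ or to $g_e^{-1}$, the new element is conjugate in $B$ to $u_{y'}$, where $[v_2,y']$ is the successor or a predecessor of $[v_1,y]$.

Suppose that $e$ comes from an instruction (ii). Then the element $a$ is unchanged and lies in $A_e$. By Proposition \ref{test}, $y_i=0$ if $A_e=Z_i$, and $y_i\ne0$ if $A_e=N_i$. So $[v_2,y]$ is the successor or a predecessor of $[v_1,y]$.

In both cases the new pair lies in $\mathcal R$, by \S\ref{machine} (a). By the last assertion of Proposition \ref{test}, $(v_\infty,u_0)\notin\mathcal R$. Now (b) follows from Lemma \ref{moves}.

Finally, a word for $u_{(a,0)}$ in the generators of $B$ can be computed from $a$. It suffices to apply $a$ times to $u_0$ the computable isomorphism $B\cap n_1^{-1}Bn_1\to B\cap n_1Bn_1^{-1}$ given by conjugation by $n_1$. So (b) implies (2). \qed

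\section{Conjugacy in twin tree lattices}

\subsection{} In this section, $\Lambda$ is as in \S\ref{rgd}, with $W$ infinite dihedral, and acts faithfully on $X_\pm$. We call it a {\it twin tree lattice}. The chambers of $X_\pm$ are the edges of a tree.

We let $W$ act on the real line as the group generated by the reflections at the integers, and we name each chamber of $W$ by its midpoint in $\ZZ+\frac12$. For $n\in\ZZ$, let $U_n^+$ and $U_n^-$ be the root groups of the half-lines $(n,\infty)$ and $(-\infty,n)$. The group $U_n^+$ fixes $a_+$ for $a>n$ and $b_-$ for $b<n$. In each of the two trees it fixes one edge at the vertex $n$ and permutes the others transitively.

Let $P$ be the group generated by all the $U_n^+$. By \S\ref{rgd} (b), every element of $TP$ has a unique normal form $h\prod y_n$, with $h\in T$, $y_n\in U_n^+$ and $n$ increasing. The elements with $y_n=1$ for $n\notin[c,d]$ form a finite subgroup $TP[c,d]$. Let $t\in\Lambda$ represent the translation by $2$, and set $Q=TP\rtimes\la t\ra$.

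\subsection{} Let $\cC$ be the graph with vertex set $X_+\times X_-$ in which an edge replaces one of the two chambers by an adjacent one. We denote its metric by $d$. We write $(a,b)$ for $(a_+,b_-)$, and put $o=(\frac12,-\frac12)$ and $|g|=d(o,go)$.

The {\it height} of a vertex in the $\Lambda$-orbit of $(a,b)$ is $|a-b|$. This is the length of the codistance, and it changes by at most $1$ along an edge. A {\it horoball} is a connected component of the subgraph spanned by the vertices of positive height.

\begin{lem}\label{horoball}
The set $\cH=P\cdot\{(a,b);\ a>b\}$ is a horoball, and its stabilizer is $Q$. Every horoball is a translate of $\cH$.
\end{lem}

Proof. The set $\{(a,b);\ a>b\}$ is connected, and each $U_n^+$ fixes one of its vertices. So $\cH$ is connected.

Let $a>b$. A chamber adjacent to $a_+$ has the form $ya'_+$, where $y\in U_n^+$, $n=a\pm\frac12$ and $a'=n\pm\frac12$. Since $n>b$, $y$ fixes $b_-$ and $a'\ge b$. So the corresponding neighbour of $(a,b)$ is $y(a',b)$, which lies in $\cH$ or has height $0$. The same argument applies to the second coordinate. Thus $\cH$ is a horoball.

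Clearly $Q$ stabilizes $\cH$. Conversely, if $g\cH=\cH$, then $go=y(a,b)$ with $y\in P$ and $a>b$. By \S\ref{rgd} (b), $(a,b)=t^ko$ for some $k$, and $g\in yt^kTU_0^+\subset Q$. Finally, every orbit of vertices of positive height meets $\cH$. \qed

\begin{cor}\label{fusion}
Assume that $T=1$. If two nontrivial elements of $P$ are conjugate in $\Lambda$, then they are conjugate in $Q$.
\end{cor}

Proof. Let $1\ne u\in P$. Its fixed set in $\cC$ is the product of its sets of fixed edges in the two trees, so it is connected. It meets $\cH$. It contains no vertex of height $0$, because such a vertex has trivial stabilizer. So it is contained in $\cH$. If also $gug^{-1}\in P$, then $g\cH$ meets $\cH$, and $g\in Q$. \qed

\

Next we consider elements of infinite order, first in $Q$ and then in $\Lambda$.

\begin{lem}\label{cusp}
Let $D\in\NN$, and let $g,h\in Q$ be of infinite order with $|g|,|h|\le D$. If they are conjugate in $Q$, then they are conjugate by an element $x$ with $|x|\le14D$.
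\end{lem}

Proof. Write $g=ut^k$ with $u\in TP$. Since $TP$ is locally finite, $k\ne0$. After inverting $g$ and $h$, we may assume that $k>0$.

We have $ga_+=(a+2k)_+$ for all large $a$. So the ray $(a_+)_{a>0}$ and its image under $g$ have the same end, and they merge within $D$ steps. Hence $2k\le D$, and $ga_+=(a+2k)_+$ for all $a>D$. Similarly, $gb_-=(b+2k)_-$ for all $b<-D$. Thus $u$ fixes $(2D+\frac12,-2D-\frac12)$, and $u\in TP[-2D,2D]$. The same applies to $h$, with the same $k$.

Let $h=x^{-1}gx$ with $x\in Q$. Multiplying $x$ on the left by a power of $g$, we may assume that $x=yt^j$ with $y\in TP$ and $0\le j<k$. Then $t^jht^{-j}=u't^k$ with $u'\in TP[-3D,3D]$, and
$$t^kyt^{-k}=u^{-1}yu'.$$
Conjugation by $t^k$ increases all the indices in the normal form of $y$ by $2k$. If the largest index of $y$ were $n>3D$, then the left side would involve the index $n+2k$ and the right side would not. If the smallest index were $n<-3D$, then $y=u(t^kyt^{-k})u'^{-1}$ would involve only indices larger than $n$. Both are impossible, so $y\in TP[-3D,3D]$.

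Thus $y$ fixes a vertex at distance $6D$ from $o$, and $|x|\le12D+4j\le14D$. \qed

\begin{thm}\label{infinite}
Let $\Lambda$ be a twin tree lattice with a fixed finite generating set. There is a constant $c$ such that any two conjugate elements of infinite order and of word length at most $n$ have a conjugator of word length at most $c^n$.

In particular, if $\Lambda$ has solvable word problem, then conjugacy of elements of infinite order is decidable.
\end{thm}

\begin{rmk}
The proof is the convexity argument of \cite[III.$\Gamma$.1]{BH}. Long excursions into a horoball are treated inside its stabilizer, as is done for relatively hyperbolic groups \cite{Bu}.
\end{rmk}

Proof. By \cite{CR10}, the orbit map $\Lambda\to\cC$ is a quasi-isometric embedding. So we may use $|\cdot|$ in place of the word length. Let $h=x^{-1}gx$ with $|g|,|h|\le D$.

Join $o$ to $xo$ by moving first the positive and then the negative chamber along a minimal gallery. Displacement functions on a tree are convex, so $g$ moves each vertex of this path by at most $2D$. Call a vertex of the path {\it low} if its height is at most $2D+1$. The two endpoints are low.

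A {\it frame} at a low vertex $z$ is an element $f\in\Lambda$ with $d(z,fo)\le2D+2$. Frames exist, since $z$ is in the orbit of some $(a,b)$ with $b=\pm\frac12$ and $a\ge b$. If $z$ lies in the horoball $\lambda\cH$, then by Lemma \ref{horoball} it has a frame in $\lambda Q$. For every frame $f$, we have $|f^{-1}gf|\le D'$, where $D'=6D+4$. For frames $f,f'$ at equal or adjacent vertices, we have $|f^{-1}f'|\le4D+5$.

Let $z,z'$ be successive low vertices which are not consecutive on the path. Both have height $2D+1$, and they lie in the same horoball $\lambda\cH$. A shortest path from $z$ to $gz$ has length at most $2D$, so it stays at positive height. Hence $g$ stabilizes $\lambda\cH$. Choose frames $f,f'\in\lambda Q$ at $z,z'$. Then $f^{-1}gf$ and $f'^{-1}gf'$ lie in $Q$ and are conjugate in $Q$. By Lemma \ref{cusp}, they have a conjugator $y$ with $|y|\le14D'$.

Now $1$ and $x$ are frames at the endpoints. So $g$ and $h$ are joined by a sequence in $\{g'\in\Lambda;\ |g'|\le D'\}$ in which consecutive terms have a conjugator $y$ with $|y|\le14D'$. We may assume that the sequence has no repetition. Its length is then at most exponential in $D$, since $\cC$ has bounded degree and $o$ has finite stabilizer. The product of these conjugators is the required element. \qed

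\section{A simple lattice}

In this section we prove that Theorem \ref{infinite} fails for elements of finite order.

\begin{thm}\label{simple}
Let $\cT_3$ be the trivalent tree. There is a finitely generated simple lattice in $\Aut(\cT_3)\times\Aut(\cT_3)$ with solvable word problem, for which no algorithm decides whether two given involutions are conjugate.
\end{thm}

\subsection{}\label{tits} We use twin trees of the kind introduced by Tits \cite[1995/96, \S5.4]{Ti13}. A general existence theorem is given by Bischof in \cite{Bi1} and \cite{Bi2}. We include a direct construction of the groups that we need.

Let $\eps:\ZZ\to\{0,1\}$ satisfy $\eps(-n)=\eps(n)$, and $\eps(n)=0$ for even $n$. Let $P$ be the group generated by involutions $x_n$ ($n\in\ZZ$), subject to the relations that $x_n$ is central for odd $n$ and that
\begin{equation}\label{comm}
[x_{2i},x_{2j}]=x_{i+j}^{\eps(i-j)}.
\end{equation}
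This is the central extension of $\bigoplus_{n\text{ even}}\FF_2$ by $C=\bigoplus_{n\text{ odd}}\FF_2$ defined by a bilinear cocycle. The maps $x_n\mapsto x_{-n}$ and $x_n\mapsto x_{2-n}$ are automorphisms of $P$.

Let $P'$ be a second copy of $P$, with generators $y_n$. We write $P_{\le m}=\la x_n;\ n\le m\ra$ and $P'_{\ge m}=\la y_n;\ n\ge m\ra$. For $i=0,1$, let $L_i\cong S_3$ be generated by two involutions $x_i,y_i$, and let $r_i=x_iy_ix_i$. Set
$$U=P_{\le0}*P'_{\ge1},\qquad G_0=L_0*_{\la x_0\ra}P_{\le0},\qquad G_1=L_1*_{\la y_1\ra}P'_{\ge1}.$$
There is a retraction $G_0\to L_0$ that kills $P_{\le-1}$. The preimage of $\la x_0\ra$ has index $3$ and is the free product $P_{\le0}*r_0P_{\le-1}r_0$. We identify it with $U$ by setting $y_n=r_0x_{-n}r_0$ for $n\ge1$. In the same way, we embed $U$ in $G_1$ by setting $x_n=r_1y_{2-n}r_1$ for $n\le0$. Define
$$\Lambda_\eps=G_0*_UG_1,\qquad t=r_1r_0.$$

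So far we have elements $x_n$ for $n\le1$ and $y_n$ for $n\ge0$ in $\Lambda_\eps$. In these ranges, $tx_nt^{-1}=x_{n+2}$ and $ty_nt^{-1}=y_{n+2}$. We use these formulas to define $x_n$ and $y_n$ for all $n$. Conjugation by powers of $t$ shows that we obtain embeddings of $P$ and $P'$. As $r_0$ and $r_1$ invert $t$, we have $r_ix_nr_i=y_{2i-n}$ for all $n$. Moreover $y_0,x_1\notin U$.

Together with \eqref{comm}, these facts are the RGD axioms for $U_n^+=\la x_n\ra$, $U_n^-=\la y_n\ra$ and $T=1$. Hence $\Lambda_\eps$ is a twin tree lattice in $\Aut(\cT_3)\times\Aut(\cT_3)$, with $B_+=U$.

\begin{lem}\label{word}
If $\eps$ is computable, then $\Lambda_\eps$ has solvable word problem.
\end{lem}

Proof. The construction gives a recursive presentation. Given a word $g$, enumerate the consequences of the relations until one of the form $g=uwu'$ appears, where $u,u'$ are words in the generators of $U$ and $w$ is a reduced word in $r_0,r_1$. This happens by \S\ref{rgd} (a). If $w$ is nonempty, then $g\ne1$. Otherwise $g=uu'$, and the word problem in the free product $U$ is solvable. \qed

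\subsection{} Let $k>0$ be even and $r$ be odd. Put
$$u_k=x_0x_{2k}x_{4k}x_{6k},\qquad u_{k,r}=u_kx_rx_{r+k}.$$
The factors commute with one another, so these are involutions. Write $\eps_l=\eps(r+lk)$ for $l\in\ZZ$.

\begin{prop}\label{gadget}
(1) If $\eps_l=1$ for all $l$, then $u_k$ and $u_{k,r}$ are not conjugate in $\Lambda_\eps$.

(2) Let $M\ge4$ be even. If $\eps_l=0$ exactly for $l=M-3,M-2,M-1$, then $u_k$ and $u_{k,r}$ are conjugate in $\Lambda_\eps$.
\end{prop}

Proof. By Corollary \ref{fusion}, it suffices to consider conjugators in $P\rtimes\la t\ra$. The two elements have the same nonzero image in $P/C$, on which $P$ acts trivially and $t$ acts by a shift. So such a conjugator lies in $P$. The map $y\mapsto[u_k,y]$ is a homomorphism from $P$ to $C$. Therefore the two elements are conjugate if and only if $x_rx_{r+k}$ lies in the subgroup generated by the elements
$$[u_k,x_{2n}]=\prod_{j=0}^3x_{n+jk}^{\eps(n-jk)},\qquad n \text{ odd}.$$
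Each of these involves a single residue class modulo $k$, so only those with $n\equiv r\pmod k$ matter. Identify the span of the $x_{r+lk}$ with $\FF_2[z,z^{-1}]$ by $x_{r+lk}\mapsto z^l$. The question is then whether $1+z$ lies in the $\FF_2$-span of the polynomials
$$f_i=\sum_{j=0}^3\eps_{i-j}z^{i+j},\qquad i\in\ZZ.$$

In case (1), this span is the ideal generated by $(1+z)^3$, which does not contain $1+z$.

In case (2), we have $f_i=z^i(1+z)(1+z^2)$ for $i\le M-4$. Hence
\begin{align*}
f_0+f_2+\cdots+f_{M-4}&=1+z+z^{M-2}+z^{M-1},\\
f_{M-3}&=z^{M-2}+z^{M-1}+z^M,\\
f_M&=z^M.
\end{align*}
The sum of these three lines is $1+z$. \qed

\subsection{}\label{choice} Now we choose $\eps$. Let $\phi:\ZZ_{\ge0}\to\ZZ_{\ge2}$ be an injective computable function whose image is not recursive. For $j\ge2$, set $k(j)=2^{j+1}$ and $r(j)=2^j+1$. The progression $R_j=r(j)+k(j)\ZZ$ consists of the integers $n$ such that $n-1$ has $2$-adic valuation $j$. So these progressions are disjoint, and they lie in $1+4\ZZ$.

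For odd $n$, we set $\eps(n)=0$ if there exists $m\ge 0$ such that
$$|n|=r(\phi(m))+l\,k(\phi(m))\quad\text{ for some } l\in\{2m+1,2m+2,2m+3\},$$
and we set $\eps(n)=1$ otherwise. In such an expression, $n$ determines $\phi(m)$ and $l$, and $l$ bounds $m$. So $\eps$ is computable.

If $n\in R_j$ is negative, then $|n|\equiv3\pmod 4$ and $\eps(n)=1$. Thus the pair $(k(j),r(j))$ falls under case (1) of Proposition \ref{gadget} if $j$ is not in the image of $\phi$, and under case (2) with $M=2m+4$ if $j=\phi(m)$. Therefore

(a) $u_{k(j)}$ and $u_{k(j),r(j)}$ are conjugate in $\Lambda_\eps$ if and only if $j$ lies in the image of $\phi$.

Let $\Lambda^\circ$ be the intersection of the subgroups of finite index in $\Lambda_\eps$.

\begin{prop}\label{residual}
The group $\Lambda^\circ$ is simple and $\Lambda_\eps=\Lambda^\circ\la x_0\ra$. Moreover, $\Lambda^\circ$ contains all the elements $u_k$ and $u_{k,r}$.
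\end{prop}

\begin{rmk}
We follow the method of \cite[Theorem 1]{CR16}. That theorem assumes that distant root groups commute, which is not the case here. According to \cite{Bi1}, virtual simplicity for almost all trivalent Moufang twin trees has been obtained in unpublished work of Gr\"uninger, Horn and M\"uhlherr.
\end{rmk}

Proof. We first work in a finite quotient of $\Lambda_\eps$, in which $t$ has order $N$, say. Take $j$ in the image of $\phi$. Since $\eps$ has exactly three zeros on $R_j$, there are $n,n'\in R_j$ with $n\equiv n'\pmod N$, $\eps(n)=0$ and $\eps(n')=1$. In the quotient,
$$x_{n'}=[x_0,x_{2n'}]=[x_0,x_{2n}]=1.$$
So all the $x_m$ and $y_m$ with $m$ odd are trivial there, and so is $r_1$. Hence $y_0=x_2$, and by \eqref{comm} this element commutes with $x_0$. As $(x_0y_0)^3=1$, we get $x_0=y_0$. So the quotient is generated by $x_0$, and all the $x_m$ with $m$ even are equal in it. This proves all the assertions except simplicity.

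By the normal subgroup theorem \cite[Theorem 18]{CR09} (see also \cite[Proposition 4]{CR16}), every nontrivial normal subgroup of a twin tree lattice generated by its root groups has finite index. So $\Lambda_\eps$ is just infinite, and we have seen that it is not residually finite. By \cite[Proposition 1]{Wi}, $\Lambda^\circ$ is then a direct product of finitely many simple groups.

Having finite index in $\Lambda_\eps$, the group $\Lambda^\circ$ acts faithfully and minimally on the trivalent tree $X_+$ and fixes no end. Each of its nontrivial normal subgroups therefore has trivial centralizer. So there is only one factor. \qed

\subsection{} Now we prove Theorem \ref{simple}. By Proposition \ref{residual}, $\Lambda^\circ$ is a simple subgroup of index at most $2$ in $\Lambda_\eps$. So it is a finitely generated lattice, and it has solvable word problem by Lemma \ref{word}.

The involutions $u_{k(j)}$ and $u_{k(j),r(j)}$ lie in $\Lambda^\circ$, and words for them can be computed from $j$. Since $x_0$ centralizes $u_{k(j)}$ and $\Lambda_\eps=\Lambda^\circ\la x_0\ra$, they are conjugate in $\Lambda^\circ$ if and only if they are conjugate in $\Lambda_\eps$. By \S\ref{choice} (a), this is undecidable. \qed

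\end{document}
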